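\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Strong uniqueness of blow-up limits for parabolic gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study blow-up for the system $u_t=\Delta u+\na F(u)$ on $\R^n$, where $F$ is homogeneous of degree $p+1$, and positive and real-analytic away from the origin. For every $p>1$, we prove a \L ojasiewicz inequality for the Giga--Kohn energy near each nonzero constant self-similar profile, with no nondegeneracy or spectral condition. It follows that a constant blow-up limit at a point is the only blow-up limit there. No Type~I bound is assumed. Consequently, the blow-up limit is unique at every point if $p$ is Sobolev subcritical, and outside a set of Hausdorff dimension at most $n-2\frac{p+1}{p-1}$ otherwise.
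\end{abstract}

\tableofcontents

\section{Introduction}

A solution of a semilinear heat equation that blows up in finite time is usually studied by rescaling around a blow-up point. A monotone energy forces the subsequential limits to be self-similar. It does not force different subsequences to have the same limit, and this is a real difficulty for systems, whose self-similar profiles can form continua.

We consider classical solutions $u:\R^n\times[0,T)\to\R^d$ of
\begin{equation}\label{eq:u}
u_t=\Delta u+\na F(u)
\end{equation}
that are bounded on $\R^n\times[0,T']$ for each $T'<T$. Throughout, $p>1$ and
\begin{equation}\label{eq:F}
F(\lambda\xi)=\lambda^{p+1}F(\xi)\ \ (\lambda\ge0),\qquad F\text{ is positive and real-analytic on }\R^d\setminus\{0\}.
\end{equation}
Thus $F$ may restrict to any positive analytic function on $S^{d-1}$. The parabolic Gross--Pitaevskii systems, with $F=\frac14\sum b_{ij}u_i^2u_j^2>0$, are examples; see \cite{PS}. Put $\beta=1/(p-1)$. For $a\in\R^n$, the function
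\[
w_a(y,s)=(T-t)^{\beta}u\big(a+y\sqrt{T-t},\,t\big),\qquad s=-\log(T-t),
\]
solves
\begin{equation}\label{eq:w}
w_s=\MM(w):=\LL w-\na G(w),\qquad \LL=\Delta-\tfrac12y\cdot\na,\qquad G(\xi)=\tfrac\beta2|\xi|^2-F(\xi).
\end{equation}
This is the gradient flow in $L^2(\rho\,dy)$ of the Giga--Kohn energy
\[
E(w)=\int_{\R^n}\Big(\tfrac12|\na w|^2+G(w)\Big)\rho\,dy,\qquad \rho=(4\pi)^{-n/2}e^{-|y|^2/4}.
\]
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\rho\,dy)$. The constant stationary solutions of \eqref{eq:w} are the critical points of $G$. The nonzero ones correspond to the critical points of $F|_{S^{d-1}}$, which may be degenerate and may form a singular set of positive dimension.

For the scalar equation with Sobolev subcritical $p$, Giga and Kohn \cite{GK1,GK2,GK3} showed that the limits of $w_a$ are constants. There are only three such constants, so the limit is unique. Filippas and Merle \cite{FM} used modulation theory to prove uniqueness for the vector-valued potential $F=|u|^{p+1}/(p+1)$, whose nonzero constant profiles form a single orbit of $O(d)$; see also Merle and Zaag \cite{MZ}. Blow-up rates are known in considerable generality in the subcritical range \cite{GMS,PS,Q}, but a rate does not select a limit. To our knowledge, uniqueness for a general potential has remained open, even for subcritical $p$ and under a Type~I bound.

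By \L ojasiewicz \cite{Lo}, for each critical point $\xi\ne0$ of $G$ there is an exponent $\theta$, which we enlarge if necessary so that $\theta\in[\frac23,1)$, with
\begin{equation}\label{eq:LojG}
|G(\zeta)-G(\xi)|^{\theta}\le C|\na G(\zeta)|\quad\text{for $\zeta$ near $\xi$}.\qquad\text{We set }\ \gamma=\frac{1-\theta}{2\theta-1}.
\end{equation}
Our first result holds for all $n$, $d$ and $p$.

\begin{thm}[Strong uniqueness of constant blow-up limits]\label{thm:unique}
Suppose that for some $s_j\to\infty$ and some $\xi\in\R^d$,
\begin{equation}\label{eq:hyp}
w_a(\cdot,s_j+\cdot)\to\xi\quad\text{in }L^{p+1}_{\rm loc}\big(\R^n\times[-1,0]\big).
\end{equation}
Then $\xi$ is a critical point of $G$. If $\xi=0$, then $u$ is bounded near $(a,T)$. If $\xi\neq0$, then for every $R>0$, as $s\to\infty$,
\[
\int_s^\infty\|\partial_sw_a\|\,ds'+\|w_a(s)-\xi\|+\|w_a(s)-\xi\|_{C^1(B_R)}=O(s^{-\gamma}).
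\]
\end{thm}

The theorem fails for $C^\infty$ potentials, and the rate $1/s$ that it gives for $\theta=2/3$ is optimal; see Remark \ref{rem:sharp}. It rests on the fact that $E$ inherits the inequality \eqref{eq:LojG} from $G$.

\begin{thm}[\L ojasiewicz inequality]\label{thm:loj}
Let $\xi\ne0$ be a critical point of $G$ and let $K>0$. There are $\delta,C>0$ such that every $W\in C^2(\R^n;\R^d)$ with $|W|+|\na W|\le K$ and $\|W-\xi\|\le\delta$ satisfies
\[
|E(W)-G(\xi)|^{\theta}\le C\|\MM(W)\|.
\]
\end{thm}

Simon's method \cite{Si1}, adapted to compact tangent flows by Schulze \cite{Sch}, does not apply here. The linearization $\LL-\na^2G(\xi)$ has Hermite polynomials of degree $l$ in its kernel whenever $-l/2$ is an eigenvalue of $\na^2G(\xi)$, and for $l\geq1$ these are unbounded. The degree $l=2$ always occurs, and any other degree can occur. The same difficulty arises for cylinders in geometric flows. It was overcome by Colding and Minicozzi \cite{CM} for round cylinders and by Zhu \cite{Z} for cylinders over Abresch--Langer curves. Fang and Li \cite{FL} treat Ricci flow cylinders over Einstein manifolds that have an obstruction of order three and satisfy a spectral condition excluding additional Hermite modes.

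As in \cite{CM,FL}, we split a perturbation into a cross-sectional part, a Hermite part and a coercive remainder. The new point is how the Hermite part is controlled. The Pohozaev identity of Giga and Kohn \cite{GK1} bounds a quadratic form $B$ by $\|\MM(W)\|$. This form is indefinite when $p$ is supercritical. We show that it is nevertheless positive definite on the Hermite modes in question, for every $p$ and whatever their degrees. So all of them are obstructed at second order, and only the function $G$ on $\R^d$ is left. To avoid a Type~I assumption, we combine this estimate with an extension argument of the kind introduced in \cite{CIM,CM}.

Finally, we estimate the set of points at which \eqref{eq:hyp} fails. Let
\[
n_p=\frac{2(p+1)}{p-1}=4\beta+2,\qquad \Theta(a)=\lim_{s\to\infty}E(w_a(s)).
\]
The exponent $p$ is Sobolev subcritical exactly when $n<n_p$. Let $S$ be the set of $a$ for which $w_a(\cdot,s)$ does not converge locally uniformly to a constant. For $a\notin S$, denote the limit by $\xi(a)$.

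\begin{thm}[Size of the exceptional set]\label{thm:size}
If $n<n_p$, then $S=\emptyset$, so the blow-up limit is unique at every point. If $n\ge n_p$, then
\[
\dim_{\HH}S\le\lfloor n-n_p\rfloor\le n-3 .
\]
In both cases $\Theta$ takes finitely many values on $\R^n\setminus S$, and $a\mapsto\xi(a)$ is continuous on each level set of $\Theta$ in $\R^n\setminus S$.
\end{thm}

The dimension bound is attained when $n_p$ is not an integer (Remark \ref{rem:dim}). We do not prove uniqueness at the points of $S$, where limits may be nonconstant or may concentrate energy.

Section \ref{sec:pre} collects the energy estimates and proves an $\ep$-regularity lemma. Section \ref{sec:var} contains the variational estimates and the proof of Theorem \ref{thm:loj}. Theorem \ref{thm:unique} is proved in Section \ref{sec:unique} and Theorem \ref{thm:size} in Section \ref{sec:size}.

\section{Preliminaries}\label{sec:pre}

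The results of this section are versions for systems of estimates in \cite{GK2,GK3,CDZ}. We include the proofs.

\subsection*{Similarity variables}

By \eqref{eq:F}, we have $F\in C^2(\R^d)$, $\xi\cdot\na F(\xi)=(p+1)F(\xi)$, and $c|\xi|^{p+1}\le F(\xi)\le C|\xi|^{p+1}$. Put $t_*=T/2$. For $z=(b,T')$ with $t_*<T'\le T$, define $w_z$ like $w_a$ with $(b,T')$ in place of $(a,T)$. Let $E_z(t)$ be the energy of $w_z$ at $s=-\log(T'-t)$. Since $u(\cdot,t_*)$ and $\na u(\cdot,t_*)$ are bounded, there is $\Lambda$ with $E_z(t_*)\le\Lambda$ for all $z$.

Constants may depend on $n$, $F$ and $\Lambda$. All estimates below are invariant under passing from $u$ to
\begin{equation}\label{eq:rescale}
U(x,t)=r^{2\beta}u(a+rx,\,T+r^2t).
\end{equation}
Multiplying \eqref{eq:w} by $w_s$ and by $w$ gives, for $w=w_z$,
\begin{equation}\label{eq:GK}
\frac{d}{ds}E(w)=-\|w_s\|^2,\qquad \frac12\frac d{ds}\|w\|^2=-2E(w)+(p-1)\int F(w)\rho .
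\end{equation}
Set $s_*=2-\log(T-t_*)$.

\begin{lem}\label{lem:basic}
The following estimates hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For all $z$ and $t\in[t_*,T')$, we have $c\|w_z(s)\|^{p+1}\le E_z(t)\le\Lambda$.
\item If $t_*\le t_0-r^2$ and $t_0+r^2\le T$, then for every $x$,
\[
\sup_{t\in[t_0-r^2,t_0]}\int_{B_r(x)}|u(t)|^2+\int_{t_0-r^2}^{t_0}\int_{B_r(x)}\big(|\na u|^2+|u|^{p+1}\big)\le Cr^{n-4\beta}.
\]
\item For $w=w_a$, $s\ge s_*-2$ and $R\ge1$,
\begin{align}
\int_{B_R}|w(s)|^2+\int_s^{s+1}\!\!\int_{B_R}\big(|\na w|^2+|w|^{p+1}\big)&\le CR^n,\label{eq:growth}\\
\int_{|y|>R}|w(s)|^2\rho+\int_s^{s+1}\!\!\int_{|y|>R}\big(|\na w|^2+|w|^{p+1}\big)\rho&\le CR^ne^{-R^2/4}.\label{eq:tail}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
Let $g=\|w_z\|^2$. By \eqref{eq:GK} and Jensen's inequality, $g'\ge c_0g^{(p+1)/2}-4E(w_z(s_1))$ for $s\ge s_1$. If the right-hand side were positive at $s_1$, then $g$ would become infinite in finite time. This is impossible, so (i) holds.

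Integrating the second identity in \eqref{eq:GK} now bounds $\int_s^{s+1}\int|w_z|^{p+1}\rho$. The definition of $E$ then bounds $\int_s^{s+1}\|\na w_z\|^2$. Taking $z=(x,t_0+r^2)$ gives (ii).

For \eqref{eq:growth}, note that $w_b(y,s')=w_a(y+(b-a)e^{s'/2},s')$. Add the bounds just obtained over the points $b\in a+e^{-s/2}\mathbb Z^n$ with $|b-a|e^{s/2}\le R+\sqrt n$. Summing over shells of width one gives \eqref{eq:tail}.
\end{proof}

\subsection*{Local regularity}

\begin{lem}\label{lem:eps}
There is $\eta_0>0$ with the following property. Let $t_*\le t_0\le t_1-r^2$ and $t_1\le T$. If $E_z(t_0)\le\eta_0$ for all $z\in B_r(x_0)\times(t_1-r^2,t_1)$, then
\[
|u|\le(4/r)^{2\beta}\quad\text{on }B_{r/2}(x_0)\times[t_1-r^2/4,t_1).
\]
\end{lem}

\begin{proof}
Let $D(x,t)=\min\{r-|x-x_0|,\sqrt{t-t_1+r^2}\}$ and fix $t_2<t_1$. Suppose that the maximum of $D^{2\beta}|u|$ on $\overline{B_r(x_0)}\times[t_1-r^2,t_2]$ exceeds $2^{2\beta}$ and is attained at $z=(x',t')$. Define $\ell$ by $\ell^{2\beta}|u(z)|=1$, so that $D(z)>2\ell$.

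On $B_\ell(x')\times[t'-\ell^2,t']$ we have $D\ge D(z)/2$, and hence $|u|\le2^{2\beta}|u(z)|$. Interior estimates give $|u|\ge|u(z)|/2$ on $B_{c\ell}(x')\times[t'-c^2\ell^2,t']$. So $|w_z|\ge c^{2\beta}/2$ on $B_1$ at time $t'-c^2\ell^2$. By Lemma \ref{lem:basic}(i) and monotonicity, $E_z(t_0)\ge c'$ for a constant $c'(n,F)>0$. This is a contradiction if $\eta_0<c'$. Thus $D^{2\beta}|u|\le2^{2\beta}$, and we let $t_2\uparrow t_1$.
\end{proof}

\begin{lem}\label{lem:forward}
There are $\eta_1>0$ and $A>1$ with the following property. If $t_*\le t_0-r^2$, $t_0+12r^2<T$ and
\[
r^{4\beta-n}\int_{t_0-r^2}^{t_0}\int_{B_{Ar}(x_0)}|u|^{p+1}\le\eta_1,
\]
then $|u(x_0,t)|\le(4/r)^{2\beta}$ for $t\in[t_0+r^2,t_0+12r^2]$.
\end{lem}

\begin{proof}
By H\"older's inequality there is $t'\in[t_0-r^2,t_0-\frac34r^2]$ with
\[
r^{4\beta-n}\int_{B_{Ar}(x_0)}|u(t')|^2\le C(A)\eta_1^{2/(p+1)}.
\]
Fix $z=(b,T')\in B_r(x_0)\times(t_0,t_0+12r^2)$. Let $[s',s'']$ be the interval of $s$ that corresponds to $[t',t_0-\frac12r^2]$. Its length is at least $1/100$, and on it $T'-t\in[\frac12r^2,13r^2]$. Integrating the second identity in \eqref{eq:GK} and using monotonicity, we get
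\[
E_z(t_0)\le C\Big(\|w_z(s')\|^2+\int_{s'}^{s''}\!\!\int|w_z|^{p+1}\rho\Big)\le C(A)\big(\eta_1^{2/(p+1)}+\eta_1\big)+Ce^{-A^2/C}.
\]
The last term bounds the contribution from outside $B_{Ar}(x_0)$, by Lemma \ref{lem:basic}(ii). Choose $A$ and then $\eta_1$ so that the right-hand side is at most $\eta_0$. Now apply Lemma \ref{lem:eps} with each $t_1\in[t_0+r^2,t_0+12r^2]$.
\end{proof}

\subsection*{Points of ODE type}

\begin{defn}
A point $a$ is of \textbf{ODE type} if \eqref{eq:hyp} holds for some $s_j\to\infty$ and $\xi\in\R^d$.
\end{defn}

\begin{lem}\label{lem:density}
If \eqref{eq:hyp} holds, then $\na G(\xi)=0$ and $\Theta(a)=G(\xi)$.
\end{lem}

\begin{proof}
Passing to the limit in \eqref{eq:w} in the sense of distributions gives $\na G(\xi)=0$. Hence $\beta|\xi|^2=(p+1)F(\xi)$ and $2G(\xi)=(p-1)F(\xi)$.

Integrate the second identity in \eqref{eq:GK} over $[s_j-1,s_j]$. The left-hand side tends to zero, because $\|w_a\|$ is bounded and $\int^\infty\|\partial_sw_a\|^2<\infty$. By \eqref{eq:hyp} and \eqref{eq:tail}, the right-hand side tends to $-2\Theta(a)+(p-1)F(\xi)$.
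\end{proof}

\section{Variations of the energy near constant profiles}\label{sec:var}

Write $\|f\|_1^2=\|f\|^2+\|\na f\|^2$. Let $\mathcal P_l$ be the space of scalar Hermite polynomials of degree $l$, on which $\LL=-l/2$. These spaces give an orthogonal decomposition of $L^2(\rho\,dy)$. Integrating $\operatorname{div}(|f|^2\rho\,y)$ and using Young's inequality gives
\begin{equation}\label{eq:hardy}
\int|y|^2|f|^2\rho\le4n\|f\|^2+16\|\na f\|^2 .
\end{equation}
Define the quadratic form
\[
B(W)=\int\Big(1+\kappa\big(|y|^2-2n\big)\Big)|\na W|^2\rho,\qquad\kappa=\frac{p-1}{4(p+1)}=\frac1{2n_p}.
\]
The next lemma is the identity of \cite{GK1}, written for systems and with the error term kept.

\begin{lem}\label{lem:poh}
Let $W\in C^2(\R^n;\R^d)$ satisfy $\|\MM(W)\|<\infty$, and suppose that $\int_{B_R}(|\na W|^2+|W|^{p+1})$ grows at most polynomially in $R$. Then
\[
B(W)=-\Big\la\MM(W),\ y\cdot\na W+\frac{2n-|y|^2}{2(p+1)}\,W\Big\ra .
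\]
\end{lem}

\begin{proof}
Let $D$, $N$ and $\Phi$ be the integrals of $|\na W|^2$, $|W|^2$ and $F(W)$ against $\rho$. Let $D_2$, $N_2$ and $\Phi_2$ be their integrals against $|y|^2\rho$. Integration by parts gives
\begin{align*}
\la\MM(W),W\ra&=-D-\beta N+(p+1)\Phi,\\
\la\MM(W),|y|^2W\ra&=-D_2+nN-(\beta+\tfrac12)N_2+(p+1)\Phi_2,\\
\la\MM(W),y\cdot\na W\ra&=\tfrac{n-2}2D-\tfrac14D_2+\tfrac{n\beta}2N-\tfrac\beta4N_2-n\Phi+\tfrac12\Phi_2 .
\end{align*}
To justify this, insert a cutoff function supported in $B_{R+1}$ and equal to one on $B_R$. The additional terms tend to zero by the growth assumption.

Add $\frac n{p+1}$ times the first line and $-\frac1{2(p+1)}$ times the second line to the third. The terms $\Phi$ and $\Phi_2$ cancel. So do $N$ and $N_2$, because $\beta(p-1)=1$. What remains is $-(1-2n\kappa)D-\kappa D_2=-B(W)$.
\end{proof}

Since $1-2n\kappa=1-n/n_p$, we recover the Liouville theorem of \cite{GK1}.

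\begin{cor}\label{cor:liouville}
If $n<n_p$, then every $W$ as in Lemma \ref{lem:poh} with $\MM(W)=0$ is constant.
\end{cor}

For $n>n_p$ the weight in $B$ changes sign. The following observation replaces its positivity.

\begin{lem}\label{lem:positive}
Let $e_1,\dots,e_d$ be an orthonormal basis of $\R^d$, and let $P=\sum_iP_ie_i$ with $P_i\in\mathcal P_{l_i}$ and $l_i\ge1$. Then, for all $n$ and $p$,
\[
B(P)=\sum_i\big(1+4\kappa(l_i-1)\big)\|\na P_i\|^2\ge\tfrac12\|P\|^2 .
\]
\end{lem}

\begin{proof}
Let $h\in\mathcal P_k$. Then $y\cdot\na h-kh$ has degree less than $k$, so it is orthogonal to $h$. Since $\LL|y|^2=2n-|y|^2$,
\[
\int(|y|^2-2n)h^2\rho=\int\na|y|^2\cdot\na(h^2)\,\rho=4\la h,y\cdot\na h\ra=4k\|h\|^2 .
\]
Apply this to $h=\partial_jP_i\in\mathcal P_{l_i-1}$, and use $\|\na P_i\|^2=\frac{l_i}2\|P_i\|^2$.
\end{proof}

We can now prove the main estimate.

\begin{prop}\label{prop:contraction}
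Let $\xi\ne0$ be a critical point of $G$ and let $K>0$. There are $\delta\in(0,\frac12)$, $C$ and $L$ with the following property. Let $W\in C^2(\R^n;\R^d)$ satisfy $|W|+|\na W|\le K$ and $\|W-\xi\|\le\delta$. Put $\bar W=\int W\rho$, and suppose that $m:=\|\MM(W)\|<\infty$. Then $W=\bar W+P+q$, where $P$ is a polynomial of degree at most $L$, and
\begin{equation}\label{eq:contraction}
\|P\|^2+\|q\|_1+|\na G(\bar W)|\le Cm,\qquad|E(W)-G(\bar W)|\le Cm^{3/2}.
\end{equation}
\end{prop}

\begin{proof}
If $m>1$, take $P=0$. So assume $m\le1$. Let $v=W-\bar W$ and $H=\na^2G(\bar W)$. Then $\|v\|\le\delta$ and $|\bar W-\xi|\le\delta$. Since $G$ is $C^2$ on $\R^d$ and $C^3$ near $\xi$, and $|v|\le2K$, we have
\begin{equation}\label{eq:lin}
\MM(W)=(\LL-H)v-\na G(\bar W)-\mathcal N,\qquad|\mathcal N|\le C|v|^2 .
\end{equation}

\emph{Step 1: the splitting.} Let $e_i$ be an orthonormal eigenbasis of $H$, with eigenvalues $h_i$. The operator $\LL-H$ acts on $\mathcal P_le_i$ as multiplication by $-(l/2+h_i)$. Let $P$ be the orthogonal projection of $v$ onto the sum of the spaces $\mathcal P_le_i$ with
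\[
l\ge1\quad\text{and}\quad|l/2+h_i|<1/4,
\]
and let $q=v-P$. For each $i$, at most one $l$ satisfies this condition. Hence $P$ has the form required in Lemma \ref{lem:positive}, and its degree is bounded by a constant $L$.

The function $q$ has mean zero, and $|l/2+h_i|\ge c(1+l)$ on all the modes that occur in $q$. Projecting \eqref{eq:lin} onto these modes gives
\begin{equation}\label{eq:q1}
\|q\|_1\le C\big(m+\big\||v|^2\big\|\big).
\end{equation}

\emph{Step 2: the remainder.} From $|v|^2\le|v||P|+|v||q|$ we get $|v|^2\le|P|^2+2|v||q|$. All norms on polynomials of degree at most $L$ are equivalent, so $\||P|^2\|\le C\|P\|^2$. By \eqref{eq:hardy}, for any $R\geq1$,
\[
\big\||v||q|\big\|\le\Big(\sup_{B_R}|v|+CR^{-1}\Big)\|q\|_1 .
\]
Choose $R$ large and then $\delta$ small. Since $|\na v|\le K$ and $\|v\|\le\delta$, the factor in parentheses becomes as small as we like. The term can then be absorbed in \eqref{eq:q1}, which gives
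\begin{equation}\label{eq:q2}
\|q\|_1+\big\||v|^2\big\|\le C\big(m+\|P\|^2\big).
\end{equation}

\emph{Step 3: the Hermite part.} Lemma \ref{lem:poh} and the bounds on $W$ and $\na W$ give $B(W)\le Cm$. The weight in $B$ is bounded below, so $B(q)\ge-C\|q\|_1^2$. The cross term between $P$ and $q$ is at most $C\|P\|\|q\|_1$ in absolute value. By Lemma \ref{lem:positive} and \eqref{eq:q2},
\[
\tfrac12\|P\|^2\le Cm+C\|P\|\big(m+\|P\|^2\big)+C\big(m+\|P\|^2\big)^2 .
\]
Since $\|P\|\le\delta$ and $m\le1$, it follows for small $\delta$ that $\|P\|^2\le Cm$. Then \eqref{eq:q2} gives
\begin{equation}\label{eq:v}
\|q\|_1+\big\||v|^2\big\|+\|v\|^2\le Cm .
\end{equation}

\emph{Step 4: the mean and the energy.} Integrating \eqref{eq:lin} against $\rho$ gives $|\na G(\bar W)|\le m+C\|v\|^2\le Cm$. Since $v$ has mean zero, Taylor's formula and \eqref{eq:lin} give
\[
E(W)-G(\bar W)=-\tfrac12\la(\LL-H)v,v\ra+O\Big(\int|v|^3\rho\Big)=-\tfrac12\la\MM(W),v\ra+O\big(\|v\|\,\big\||v|^2\big\|\big).
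\]
By \eqref{eq:v}, this is $O(m^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loj}]
We may assume $m=\|\MM(W)\|\le1$. Decrease $\delta$ so that \eqref{eq:LojG} applies at $\bar W$. By \eqref{eq:contraction},
\[
|E(W)-G(\xi)|\le Cm^{3/2}+C|\na G(\bar W)|^{1/\theta}\le Cm^{1/\theta},
\]
because $1/\theta\le3/2$.
\end{proof}

\section{Extension estimates and strong uniqueness}\label{sec:unique}

The function $w=w_a$ need not be bounded uniformly in $s$. We will therefore apply the results of Section \ref{sec:var} to truncations of $w$. The radius of truncation must be large enough that the errors are smaller than $\|w_s\|$. Constants in this section may also depend on $\xi$, but not on $a$.

\subsection*{Extension of the region of control}

\begin{lem}\label{lem:extension}
For each $K_0>0$ there are $\tau\in(0,\frac14)$, $\lambda>1$ and $K,R_*,\eta_2>0$ with the following property. If $s\ge s_*$, $R\ge R_*$ and
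\[
\int_{s-\tau}^s\int_{B_R}\big(|w|-K_0\big)_+^{p+1}\,dy\,ds'\le\eta_2,
\]
then $|w|+|\na w|\le K$ on $B_{\lambda R}\times[s+\tau,s+3\tau]$.
\end{lem}

\begin{proof}
Let $U$ be the rescaling \eqref{eq:rescale} in which time $s$ corresponds to $t=-1$. Put $r^2=\tau/4$. For $|x_0|\le R-Ar$,
\[
r^{4\beta-n}\int_{-1-r^2}^{-1}\int_{B_{Ar}(x_0)}|U|^{p+1}\le CA^nK_0^{p+1}r^{4\beta+2}+Cr^{4\beta-n}\eta_2 .
\]
Choose $\tau$ and then $\eta_2$ so that this is at most $\eta_1$. By Lemma \ref{lem:forward} and interior estimates, $U$ and $\na U$ are bounded by a constant on $B_{R-(A+1)r}\times[-1+\frac\tau2,-1+3\tau]$.

Let $\lambda=e^{\tau/4}$. The set $B_{\lambda R}\times[s+\tau,s+3\tau]$ corresponds to a subset of $B_{R/\lambda}\times[-1+\frac\tau2,-1+3\tau]$. For large $R$ we have $R/\lambda\le R-(A+1)r$.
\end{proof}

\subsection*{Strong uniqueness}

\begin{prop}\label{prop:stable}
Let $\xi\ne0$ be a critical point of $G$. There are $\bar R,\bar\delta,C>0$ with the following property. Suppose that $s_0\ge s_*$ and that $w=w_a$ satisfies
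\begin{equation}\label{eq:start}
\|w-\xi\|_{L^{p+1}(B_{\bar R}\times[s_0-1,s_0])}\le\bar\delta,\qquad G(\xi)\le\Theta(a),\qquad E(w(s_0-1))\le G(\xi)+\bar\delta .
\end{equation}
Then there is a critical point $\xi'$ of $G$ such that
\begin{equation}\label{eq:rate}
\|w(s)-\xi'\|\le\int_s^\infty\|w_s\|\,ds'\le C(s-s_0)^{-\gamma}\qquad\text{for }s\ge s_0+1 .
\end{equation}
Moreover, $\|w(s)-\xi'\|_{C^1(B_R)}=O(s^{-\gamma})$ for every $R$.
\end{prop}

\begin{proof}
Take $\tau,\lambda,K,R_*,\eta_2$ from Lemma \ref{lem:extension} with $K_0=|\xi|+1$. Take $\delta$ so that Proposition \ref{prop:contraction} and Theorem \ref{thm:loj} hold with $3(K+|\xi|)$ in place of $K$. A small number $\ep>0$ will be fixed in the course of the proof, and the constants $C$ do not depend on it. The numbers $\bar R$ and $\bar\delta\le\ep^2$ are chosen after $\ep$.

For $j\ge0$, let
\[
\sigma_j=s_0+(2j+1)\tau,\qquad J_j=[\sigma_j,\sigma_{j+1}],\qquad d_j^2=\int_{J_j}\|w_s\|^2 .
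\]
We replace $d_j$ by a majorant that cannot decrease quickly. Define
\[
\ep_{-1}=\ep,\qquad\ep_j^2=d_j^2+\tfrac12\ep_{j-1}^2,\qquad R_j^2=\frac8\lambda\log\frac1{\ep_j},\qquad\mathcal E_j=E(w(\sigma_j))-G(\xi)+\tfrac12\ep_{j-1}^2 .
\]
By \eqref{eq:GK} and \eqref{eq:start}, $\sum d_j^2\le\bar\delta$. Therefore
\begin{equation}\label{eq:eps}
d_j\le\ep_j\le2\ep,\qquad\ep_{j+1}\ge\frac{\ep_j}{\sqrt2},\qquad0<\mathcal E_j\le2\ep^2,\qquad\mathcal E_j-\mathcal E_{j+1}=\tfrac12\ep_j^2 .
\end{equation}
In particular, $R_*\le R_j$ and $R_{j+1}\le\lambda R_j$ if $\ep$ is small. We prove by induction that
\begin{equation}\label{eq:ind}
|w|+|\na w|\le K\ \text{ on }B_{\lambda R_j}\times J_j,\qquad\|w(s)-\xi\|\le\delta\ \text{ for }s\in J_j .
\end{equation}

\emph{Step 1: the case $j=0$.} Since $\ep_0\ge\ep/\sqrt2$, we can choose $\bar R$, depending on $\ep$, with $\bar R\ge R_0$. For small $\bar\delta$, Lemma \ref{lem:extension} at $s=s_0$ gives the first bound. By \eqref{eq:start} and \eqref{eq:tail}, we have $\|w(s)-\xi\|\le\ep$ at some $s\in[s_0-1,s_0]$ if $\bar R$ is large and $\bar\delta$ is small. Since $\int_{s_0-1}^\infty\|w_s\|^2\le\ep^2$, it follows that
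\begin{equation}\label{eq:init}
\|w(s)-\xi\|\le3\ep\quad\text{on }J_0 .
\end{equation}

\emph{Step 2: truncation.} Assume \eqref{eq:ind} for all indices up to $j$, and put $R=\lambda R_j$. Then $e^{-R^2/4}=\ep_j^{2\lambda}$. Since $\lambda>1$, we have $R^{n+2}e^{-(R-1)^2/4}\le C\ep_j^2$. By \eqref{eq:tail} and Chebyshev's inequality, there is $\hat s\in J_j$ at which
\begin{equation}\label{eq:good}
\|w_s\|\le C\ep_j,\qquad\int_{|y|>R-1}\big(1+|y|^2+|w|^2+|\na w|^2\big)\rho\le C\ep_j^2 .
\end{equation}
Let $0\le\chi\le1$ be supported in $B_R$ and equal to one on $B_{R-1}$, with $|\na\chi|\le2$ and $|\na^2\chi|\le C$. Set
\[
W=\xi+\chi\,(w(\hat s)-\xi).
\]
Then $|W|+|\na W|\le3(K+|\xi|)$ and $\|W-\xi\|\le\delta$. We have $\MM(W)=w_s$ on $B_{R-1}$ and $\MM(W)=0$ outside $B_R$. In between, $|\MM(W)|\le|w_s|+C(1+|y|)$. So \eqref{eq:good} and $F\ge0$ give
\[
\|\MM(W)\|\le C\ep_j,\qquad\|W-w(\hat s)\|\le C\ep_j,\qquad E(w(\hat s))\le E(W)+C\ep_j^2 .
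\]

\emph{Step 3: the second bound for $j+1$.} By Theorem \ref{thm:loj} and Step 2,
\begin{equation}\label{eq:discrete}
\mathcal E_j\le E(w(\hat s))-G(\xi)+d_j^2+\ep_j^2\le C\ep_j^{1/\theta}.
\end{equation}
Concavity and \eqref{eq:eps} then give
\begin{equation}\label{eq:telescope}
\mathcal E_j^{1-\theta}-\mathcal E_{j+1}^{1-\theta}\ge\tfrac12(1-\theta)\,\mathcal E_j^{-\theta}\ep_j^2\ge c\,\ep_j .
\end{equation}
The same holds for all smaller indices, so $\sum_{i\le j}\ep_i\le C\ep^{2-2\theta}$. Since $\int_{J_i}\|w_s\|\le d_i$, we obtain from \eqref{eq:init} that for $s\in J_{j+1}$,
\[
\|w(s)-\xi\|\le3\ep+C\ep^{2-2\theta}+d_{j+1}\le\delta,
\]
provided $\ep$ is small.

\emph{Step 4: the first bound for $j+1$.} Write $W=\bar W+P+q$ as in Proposition \ref{prop:contraction}. Then
\begin{equation}\label{eq:close}
\|P\|\le C\ep_j^{1/2},\qquad|\na G(\bar W)|\le C\ep_j,\qquad\|w(s)-\bar W-P\|\le C\ep_j\quad\text{for all }s\in J_j .
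\end{equation}
On $B_{R_{j+1}}$ we have $|P|\le C\ep_j^{1/2}(1+\lambda R_j)^L\le\frac12$ if $\ep$ is small. Hence $|\bar W+P|\le K_0$ there. Also $|w|\le K$ on $B_{R_{j+1}}\times J_j$. So for $s\in J_j$,
\[
\int_{B_{R_{j+1}}}\big(|w|-K_0\big)_+^{p+1}dy\le CK^{p-1}e^{R_{j+1}^2/4}\,\|w(s)-\bar W-P\|^2\le C\ep_j^{2-2/\lambda}.
\]
This is at most $\eta_2$ if $\ep$ is small. Lemma \ref{lem:extension}, applied with $s=\sigma_j+\tau$ and radius $R_{j+1}$, gives the first bound in \eqref{eq:ind} on $J_{j+1}$. The induction is complete.

\emph{Step 5: convergence.} By \eqref{eq:eps} and \eqref{eq:discrete}, $\mathcal E_j-\mathcal E_{j+1}\ge c\,\mathcal E_j^{2\theta}$ for all $j$. By convexity, $\mathcal E_{j+1}^{1-2\theta}-\mathcal E_j^{1-2\theta}\ge c$. Thus $\mathcal E_j\le Cj^{-1/(2\theta-1)}$, and \eqref{eq:telescope} gives
\[
\int_{\sigma_j}^\infty\|w_s\|\le\sum_{i\ge j}\ep_i\le C\mathcal E_j^{1-\theta}\le Cj^{-\gamma}.
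\]
So $w(s)$ converges in $L^2(\rho\,dy)$. By \eqref{eq:close}, the limit is a constant $\xi'$ with $\na G(\xi')=0$. This proves \eqref{eq:rate}.

Finally, $R_j\to\infty$. By \eqref{eq:ind}, on any fixed ball and for large $s$, the function $w-\xi'$ solves a linear parabolic system with principal part $\partial_s-\Delta$ and bounded coefficients. Interior estimates turn \eqref{eq:rate} into the $C^1$ bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Lemma \ref{lem:density}, $\xi$ is a critical point of $G$ and $\Theta(a)=G(\xi)$.

If $\xi=0$, choose $t_0$ with $E_{(a,T)}(t_0)<\eta_0$. The same inequality holds for all $z$ near $(a,T)$, by continuity. Lemma \ref{lem:eps} then shows that $u$ is bounded near $(a,T)$.

If $\xi\ne0$, then \eqref{eq:start} holds with $s_0=s_j$ for large $j$, and Proposition \ref{prop:stable} applies. By \eqref{eq:hyp}, $\xi'=\xi$.
\end{proof}

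\begin{rem}\label{rem:sharp}
(i) Analyticity was used only to ensure that $F$ is $C^3$ away from the origin and that \eqref{eq:LojG} holds. By \cite{Ku}, it is enough that $F$ be $C^3$ away from the origin and definable in a polynomially bounded o-minimal structure.

(ii) Smoothness alone is not enough. By the example of Palis and de Melo \cite{PdM} and stereographic projection, there is a smooth function $f>0$ on $S^2$ with an ascending gradient line that accumulates on a circle. Let $F(r\omega)=r^{p+1}f(\omega)$. A solution $u=r(t)\omega(t)$ of \eqref{eq:u} satisfies $r'=(p+1)r^pf(\omega)$ and $\omega'=r^{p-1}\na f(\omega)$. Hence $r^{1-p}$ is comparable to $T-t$, and $\int^Tr^{p-1}dt=\infty$. So $\omega$ can traverse the whole gradient line, and $w_a$ then has a circle of constant limits.

(iii) For $d=1$ and $F=|u|^{p+1}/(p+1)$, the critical points of $G$ are nondegenerate, so we may take $\theta=2/3$ and $\gamma=1$. There are solutions for which $\|w_a(s)-\xi\|$ is comparable to $1/s$; see \cite{BK,HV}.
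\end{rem}

\section{Size of the exceptional set}\label{sec:size}

By Theorem \ref{thm:unique}, $S$ is exactly the set of points that are not of ODE type. We estimate it by dimension reduction, as in White \cite{Wh}. A blow-up analysis with defect measures for the scalar equation is developed in \cite{WW}.

Given $a$ and $r_j\to0$, let $U_j$ be the rescalings \eqref{eq:rescale} with $r=r_j$. For $v\in\R^n$, put
\[
\mathcal D_vU=\beta U+\tfrac12(x-v)\cdot\na U+tU_t .
\]
If $b=a+r_jv$, then $\partial_sw_b=-(-t)^\beta\,\mathcal D_vU_j$ at corresponding points. In particular, \eqref{eq:GK} shows that $\mathcal D_0U_j\to0$ in $L^2_{\rm loc}(\R^n\times(-\infty,0))$. Together with Lemma \ref{lem:basic}, this shows that $U_j$, $\na U_j$ and $\partial_tU_j$ are bounded in $L^2_{\rm loc}$, and that $F(U_j)$ is bounded in $L^1_{\rm loc}$.

\begin{prop}\label{prop:split}
Let $V\subset\R^n$ be a linear subspace with $n-\dim V<n_p$. If $\partial_vU_j\to0$ in $L^2_{\rm loc}(\R^n\times(-\infty,0))$ for every $v\in V$, then $a$ is of ODE type.
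\end{prop}

\begin{proof}
Pass to a subsequence so that the measures $\mu_j=F(U_j)\,dx\,dt$ converge to a Radon measure $\mu$. For a solution $U$ of \eqref{eq:u}, the function $e(U)=\frac12|\na U|^2-F(U)$ satisfies
\[
(p-1)F(U)=2e(U)-\tfrac12(\Delta-\partial_t)|U|^2,\qquad\partial_ve(U)=\operatorname{div}(\partial_vU\cdot\na U)-\partial_vU\cdot U_t .
\]
Hence $\partial_vF(U_j)\to0$ in the sense of distributions for $v\in V$. So $\mu$ is invariant under translations by $V$.

Next, for any interval $I\subset[s_*,\infty)$, \eqref{eq:GK} and Lemma \ref{lem:basic}(i) give
\[
(p-1)\int_I\int F(w_a)\rho\le2\Lambda|I|+C\int_I\|\partial_sw_a\| .
\]
The last term tends to zero as an interval of bounded length moves to infinity. Thus $\mu(B_R\times J)\le C_R|J|$ for all intervals $J\subset[-5,-\frac14]$. For $x\in B_R$ and $\ell\le1$, the ball $B_{R+2}$ contains at least $c\,\ell^{-\dim V}$ disjoint translates of $B_\ell(x)$ by vectors in $V$. So for $x\in B_R$, $t\in[-4,-\frac12]$ and small $r$,
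\[
r^{4\beta-n}\mu\big(B_{2Ar}(x)\times(t-2r^2,t+r^2)\big)\le C_R\,r^{\,n_p-n+\dim V}.
\]
The exponent on the right is positive. Fix $r=r(R)$ small. By compactness, for large $j$ the function $U_j$ satisfies the hypothesis of Lemma \ref{lem:forward} at all $(x_0,t_0)\in B_{R-1}\times[-4,-\frac12]$.

It follows that the $U_j$ are locally uniformly bounded on $\R^n\times[-3,-\frac12]$. A subsequence converges, locally in $C^{2,1}$ on $\R^n\times(-3,-\frac12)$, to a solution $U$ that is invariant under $V$ and satisfies $\mathcal D_0U=0$. So $W=U(\cdot,-1)$ solves $\MM(W)=0$ as a function on $V^\perp$. It satisfies the growth assumption of Lemma \ref{lem:poh}, by \eqref{eq:growth}. Since $\dim V^\perp<n_p$, Corollary \ref{cor:liouville} shows that $W$ is constant. This is \eqref{eq:hyp} with $s_j=-2\log r_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
If $n<n_p$, Proposition \ref{prop:split} with $V=\{0\}$ applies at every point. Hence $S=\emptyset$.

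Let $n\ge n_p$ and $k=\lfloor n-n_p\rfloor$. Since $n_p>2$, we have $k\le n-3$. Suppose that $\dim_{\HH}S>\sigma>k$. The set $S$ is Borel, because $w_a(y,s)$ is continuous in $(a,y,s)$. So it contains a compact set $Z$ with $0<\HH^\sigma(Z)<\infty$; see \cite[Chapter 8]{Ma}. By Egorov's theorem, we may shrink $Z$ so that
\begin{equation}\label{eq:egorov}
E(w_b(s))\to\Theta(b)\quad\text{uniformly for }b\in Z .
\end{equation}
By the density theorem for Hausdorff content \cite[\S3]{Si2}, there are $a\in Z$, $c>0$ and $r_j\to0$ with $\HH^\sigma_\infty(Z\cap B_{r_j}(a))\ge cr_j^\sigma$. After passing to a subsequence, the sets $r_j^{-1}(Z-a)\cap\overline{B_1}$ converge in the Hausdorff distance to a compact set $Z_\infty$. It satisfies $\HH^\sigma_\infty(Z_\infty)\ge c$. Hence the span $V$ of $Z_\infty$ has dimension at least $k+1$, and $n-\dim V<n_p$.

Let $v\in Z_\infty$, and choose $v_j\to v$ with $a+r_jv_j\in Z$. By \eqref{eq:egorov} and \eqref{eq:GK}, $\mathcal D_{v_j}U_j\to0$ in $L^2_{\rm loc}$. Therefore
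\[
\partial_{v_j}U_j=2\big(\mathcal D_0U_j-\mathcal D_{v_j}U_j\big)\to0 .
\]
Since $\na U_j$ is bounded in $L^2_{\rm loc}$, also $\partial_vU_j\to0$. By Proposition \ref{prop:split}, $a$ is of ODE type. This contradicts $a\in S$ and proves the dimension bound.

It remains to prove the last assertion. The critical set of $G$ is compact, and $0$ is isolated in it. By \eqref{eq:LojG}, $G$ is locally constant on this set. So $\Theta(a)=G(\xi(a))$ takes finitely many values on $\R^n\setminus S$. It vanishes exactly when $\xi(a)=0$.

Fix $a\notin S$ with $\xi=\xi(a)\ne0$. Choose $s_0$ so that the first and third inequalities in \eqref{eq:start} are strict. Then \eqref{eq:start} holds for $w_b$ whenever $b$ is near $a$ and $\Theta(b)=\Theta(a)$. So \eqref{eq:rate} holds for all these points with the same constant. For two such points $b\ne b'$, take $s=-2\log|b-b'|$. Then $w_b(\cdot,s)$ is the translate of $w_{b'}(\cdot,s)$ by a unit vector. Comparing the two functions on $B_1$ gives
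\[
|\xi(b)-\xi(b')|\le C\,\big|\log|b-b'|\big|^{-\gamma}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:dim}
Suppose that $n>n_p$ and that $n_p$ is not an integer. Put $n'=\lceil n_p\rceil$. In dimension $n'$, the exponent $p$ lies strictly between the Sobolev and Joseph--Lundgren exponents. So the scalar equation has a bounded nonconstant self-similar profile on $\R^{n'}$; see \cite{BQ,Le}. Extend the corresponding solution trivially to $\R^n$. Its set $S$ contains a subspace of dimension $n-n'=\lfloor n-n_p\rfloor$.
\end{rem}

\end{document}
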